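\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tH}{\widetilde H}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title{Fixed point free actions of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$ and every $n\ge4$ we decide whether $G$ acts on a
contractible $n$-complex with isotropy groups of prime power order. The answer
is given by the homology of posets of $p$-subgroups. We deduce that a Chevalley
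group of rank $r\ge3$ in characteristic $2$ acts without a fixed point on a
contractible $r$-complex, so that Segev's lower bound is attained in every such
rank. We also show that a family of non-abelian finite simple groups has fixed
point free actions on contractible complexes of bounded dimension if and only
if its Lie ranks and alternating degrees are bounded.
\end{abstract}
\maketitle

\section{Introduction and the two main theorems}

By Smith theory, a group of prime power order fixes a point whenever it acts on
a finite-dimensional contractible complex. No other finite group has this
property, and one would like to know in which dimension it first fails. Oliver
and Segev \cite{OS}, following Aschbacher and Segev \cite{AS}, classified the
essential fixed point free actions on acyclic $2$-complexes. The groups which
occur are certain simple groups of Lie rank one. In higher dimensions there is
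Segev's theorem \cite{Seg} that a simple group of Lie rank $r$ fixes a point in
every dimension below $r$.

In this paper we supply upper bounds, which in many cases equal the lower ones.
The construction makes each fixed point set acyclic mod $p$ by localizing it
away from $p$. The cells of high dimension which are used at one prime are then
invisible at all the others, so that the primes can be assembled with no loss
of dimension.

\medskip

Throughout, $G$ is a finite group, and a \emph{$G$-complex} is a $G$-CW complex,
not necessarily finite. If $|G|$ is not a prime power, let
\begin{itemize}
\item $d(G)$ be the least dimension of a contractible $G$-complex $X$ with
$X^G=\emptyset$;
\item $e(G)$ be the least dimension of a contractible $G$-complex all of whose
isotropy groups have prime power order (the trivial group is allowed).
\end{itemize}
Clearly $d(G)\le e(G)$, and Leary and Nucinkis \cite{LN} proved that $e(G)$ is
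finite.

Write $\cS_p(W)$ for the poset of non-trivial $p$-subgroups of a finite group
$W$. Let $h_p(W)$ be the largest $i\ge0$ with
$\tH_{i-1}(\cS_p(W);\F_p)\neq0$, or $0$ if there is none. For $P\le G$ put
$W_P=N_G(P)/P$, and define
$$\delta(G)=\max\{\,h_p(W_P)\mid p\text{ a prime},\ P\le G
\text{ a $p$-subgroup}\,\}.$$
Here $P=1$ is included. Let $\delta'(G)$ be the same maximum taken over
$P\ne1$.

\begin{thm}\label{isotropy}
Let $G$ be a finite group, not of prime power order.
\begin{enumerate}
\item We have $\delta(G)\le e(G)\le\max(4,\delta(G))$. In particular
$e(G)=\delta(G)$ whenever $\delta(G)\ge4$.
\item If $\delta'(G)\le2$, then $e(G)\le3$.
\end{enumerate}
\end{thm}

The second theorem concerns simple groups, with no restriction on the isotropy.
For a group of Lie type, $r$ denotes the rank of its $BN$-pair and $\rho$ the
rank of the ambient algebraic group. Thus $r\le\rho\le2r$, with $r=\rho$ in the
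untwisted case.

\begin{thm}\label{simple}
For a non-abelian finite simple group $G$ the following bounds hold.
$$\begin{array}{l||c|c}
G & d(G)\ge & d(G)\le e(G)\le\\ \hline\hline
\text{untwisted, characteristic }2 & r & \max(3,r)\\ \hline
\text{twisted, characteristic }2 & r & \max(4,\rho)\\ \hline
\text{Lie type, odd characteristic} & r & \max(4,2\rho)\\ \hline
\Alt(m) & \lfloor(\log_2m-1)/2\rfloor & \max(4,\lfloor m/2\rfloor)
\end{array}$$
In particular $d(G)=e(G)=r$ for every untwisted group of rank $r\ge3$ in
characteristic $2$.
\end{thm}

The three entries $r$ are Segev's bound; we believe the other entries to be
new. For example, the least dimension is $n-1$ for $\mathrm{PSL}_n(2^a)$ with
$n\ge4$, and it is $8$ for $E_8(2^a)$. We know of no earlier group for which a
value $d(G)>3$ had been determined.

The table gives $r\le d(G)\le4r$ for all simple groups of Lie type, whatever the
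field. By the classification it omits only finitely many non-abelian simple
groups. Hence \emph{$d$ is bounded on a family of non-abelian finite simple
groups if and only if the Lie ranks and alternating degrees in the family are
bounded.} Outside the first row we do not in general determine the exact value
of $d(G)$; see Remark~\ref{open}. Earlier work used in the proofs is discussed
in Remark~\ref{history}.

\section{Five lemmas}

We identify a poset with its nerve. An $\F_p$-acyclic space is non-empty by
convention. The relative homology of a map is that of its mapping cone.

\begin{rec}\label{tate}
Let $S$ be a finite group and $C$ a chain complex of $\Z S$-modules with only
finitely many non-zero homology groups. Call $C$ \emph{$S$-trivial} if its Tate
hypercohomology $\widehat H^*(S;C)$ vanishes. This depends only on the
quasi-isomorphism type of $C$, and if two terms of a short exact sequence are
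$S$-trivial then so is the third. Bounded complexes of free $\Z S$-modules or
of free $\F_pS$-modules are $S$-trivial. So are complexes on whose homology
$|S|$ acts invertibly.

We need the following facts \cite[VI.8]{Br}, which do not require finite
generation. A $\Z$-free $\Z W$-module which is $S$-trivial for all $S\le W$ of
prime power order is projective. An $\F_pW$-module which is $S$-trivial for a
Sylow $p$-subgroup $S$ is projective. Finally, for each projective module $M$
there is a free module $F$ with $M\oplus F$ free (the Eilenberg swindle).
\end{rec}

The first lemma is the usual comparison of a singular set with a subgroup
complex.

\begin{lemma}\label{compare}
Let $p$ be a prime.
\begin{enumerate}
\item Let $X$ be a $G$-complex with isotropy groups of prime power order, and
let $P\le G$ be a $p$-subgroup. Assume that $X^Q$ is $\F_p$-acyclic for every
$p$-subgroup $Q>P$, and let $U$ be the union of these $X^Q$. Then
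$\tH_*(U;\F_p)\cong\tH_*(\cS_p(W_P);\F_p)$.
\item Let $S$ be a $p$-group and $A$ a finite-dimensional $S$-complex. Assume
that $A^Q$ is $\F_p$-acyclic for $1\ne Q\le S$. Then the reduced chain
complexes of $A$ over $\Z$ and over $\F_p$ are $S$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $\cS_p(W_P)$, let $Q_\sigma/P$ be its largest vertex.
Consider the subcomplex $Z=\bigcup_\sigma\sigma\times X^{Q_\sigma}$ of
$\cS_p(W_P)\times U$. Its fibre over the interior of $\sigma$ is $\F_p$-acyclic.
Its fibre over an open cell $c$ of $U$ is $\cS_p(N_{G_c}(P)/P)$. This is a cone,
because $G_c$ is a $p$-group properly containing $P$. Filtering by skeleta
shows that both projections are mod $p$ homology isomorphisms, which gives (1).

For (2) we may assume $S\ne1$. By (1), applied to the group $S$ with $P=1$, the
singular set $U$ of $A$ is $\F_p$-acyclic. So $p$ acts invertibly on
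$\tH_*(U;\Z)$. The chain complex of $(A,U)$ is bounded and free, and the claim
follows.
\end{proof}

Next we give a form of Wall's dimension criterion.

\begin{lemma}\label{attach}
Let $W$ be a finite group, $n\ge3$, and $f\colon A\to L$ a $W$-map of simply
connected $W$-complexes. Assume that
\begin{enumerate}
\item $H_i(L,A;\Z)$ is zero for $i>n$ and free abelian for $i=n$;
\item $C_*(L,A;\Z)$ is $S$-trivial for each $S\le W$ of prime power order.
\end{enumerate}
Then one can attach free $W$-cells of dimension at most $n$ to $A$ and extend
$f$ to a $W$-map which is an ordinary homotopy equivalence.
\end{lemma}

\begin{proof}
Attach free cells of dimensions $2,\dots,n-1$ to obtain an $(n-1)$-connected
$W$-map $A'\to L$. The sequence of the triple shows that the only non-zero
homology group of $(L,A')$ is $M=H_n(L,A')$, and that
$$0\to H_n(L,A)\to M\to H_{n-1}(A',A)$$
is exact. Both outer groups are free abelian, hence so is $M$. Since
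$C_*(A',A)$ is bounded and free, (2) and \ref{tate} show that $M$ is projective.

Attaching free orbits of $(n-1)$-cells trivially adds a free summand to $M$, so
we may assume that $M$ is free. As $A'$ is simply connected,
$M\cong\pi_n(L,A')$. Attach one free orbit of $n$-cells for each element of a
basis. The resulting map to $L$ is a homology isomorphism between simply
connected complexes.
\end{proof}

The next lemma builds one fixed point set. Its last assertion is what will keep
the different primes apart.

\begin{lemma}\label{stratum}
Let $W$ be a finite group, $k\ge2$, and $A$ a possibly empty $W$-complex of
dimension at most $k$. Assume that $A^Q$ is $\F_p$-acyclic for every non-trivial
$p$-subgroup $Q\le W$, and that $\tH_i(A;\F_p)=0$ for $i\ge k$. Then there is an
$\F_p$-acyclic $W$-complex $B$, obtained from $A$ by attaching free cells of
dimension at most $k$, such that
$$H_i(B,A;\Z[1/p])=0\quad\text{for } i\ge3 .$$
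\end{lemma}

\begin{proof}
First let $k=2$. Attach free cells of dimension at most $1$ to get a connected
complex $A_1$. Its only reduced mod $p$ homology group is $H_1(A_1;\F_p)$, which
is projective by Lemma~\ref{compare}(2) and \ref{tate}. After adding free orbits
of loops we may assume that it is free. Represent a basis by loops and attach
free orbits of $2$-cells along them. This gives $B$.

Now let $k\ge3$. Attach free cells of dimension at most $2$ to get a simply
connected complex $A_2$. Homology in degrees $\ge3$ is unchanged. Let $A_2\to L$
be a functorial localization away from $p$ \cite[Ch.~V]{BK}. It is a $W$-map,
$L$ is simply connected, and $\tH_*(L;\Z)=\tH_*(A_2;\Z)[1/p]$. In particular $L$
is $\F_p$-acyclic and the groups $H_i(L,A_2;\Z)$ are $p$-power torsion.

We check the hypotheses of Lemma~\ref{attach} with $n=k$. The elements of order
dividing $p$ in $H_i(L,A_2;\Z)$ form a quotient of
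$$H_{i+1}(L,A_2;\F_p)\cong\tH_i(A_2;\F_p).$$
Hence $H_i(L,A_2;\Z)=0$ for $i\ge k$. If $S\le W$ has order prime to $p$, then
$|S|$ acts invertibly on $H_*(L,A_2;\Z)$. If $S$ is a $p$-group, the reduced
chain complex of $L$ is $S$-trivial by \ref{tate}, and that of $A_2$ is
$S$-trivial by Lemma~\ref{compare}(2). In both cases $C_*(L,A_2;\Z)$ is
$S$-trivial.

Lemma~\ref{attach} now gives $B\simeq L$. The inclusion $A_2\subseteq B$ is a
$\Z[1/p]$-homology isomorphism, and $(A_2,A)$ has relative dimension at most
$2$. This proves the last assertion.
\end{proof}

We turn to the two lemmas needed for simple groups. The first will bound
$\delta(G)$.

\begin{lemma}\label{generators}
Let $\ell$ be a prime, $Q$ a finite $\ell$-group, and $g(Q)$ its least number of
generators.
\begin{enumerate}
\item If $Q\le\Sym(m)$, then $g(Q)\le m/\ell$.
\item If $Q\le\GL_k(\Q)$, then $g(Q)\le k/(\ell-1)$.
\item If $Q$ lies in a connected semisimple algebraic group of rank $\rho$ over
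an algebraically closed field of characteristic different from $\ell$, then
$g(Q)\le\rho$ for odd $\ell$, and $g(Q)\le2\rho$ for $\ell=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{KP}, an $\ell$-subgroup of $\Sym(m)$ has abelianization of order at
most $\ell^{m/\ell}$, which gives (1). A finite $\ell$-subgroup of $\GL_k(\Q)$
embeds in $\Sym(\ell)\wr\Sym(j)\le\Sym(\ell j)$, where
$j=\lfloor k/(\ell-1)\rfloor$ \cite[\S\S1.4--1.5]{Ser}. So (2) follows from (1).

In (3), $Q$ is a finite supersolvable group of semisimple elements, and so
normalizes a maximal torus $T$ \cite[II.5.16]{SS}. Put $A=Q\cap T$. Then
$$g(Q)\le g(Q/A)+\dim_{\F_\ell}H_0(Q;A/A^\ell).$$
The group $Q/A$ acts faithfully on the rational cocharacter space of $T$. Let
$t$ be the dimension of its fixed subspace, and let $k=\rho-t$. By (2),
$g(Q/A)\le k/(\ell-1)$.

Filter $T$ by $Q$-invariant subtori whose successive quotients $T_j$ have
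irreducible rational cocharacter spaces. This filters $A$, with quotients
$A_j\le T_j$. By right exactness it is enough to bound the contribution of each
$A_j$ to the second term above. If $Q$ acts trivially on $T_j$, then $T_j$ has
rank one and $A_j$ is cyclic, so the contribution is at most $1$. Otherwise the
image of $Q$ in $\operatorname{Aut}(T_j)$ has a central element $\zeta$ of order
$\ell$. By irreducibility all eigenvalues of $\zeta$ are primitive $\ell$th
roots of unity. With $k_j=\dim T_j$ we get
$$|A_j/[A_j,\zeta]|=|A_j^\zeta|\le|T_j^\zeta|=\det(1-\zeta)=\ell^{k_j/(\ell-1)},$$
so the contribution is at most $k_j/(\ell-1)$. Altogether
$g(Q)\le t+2k/(\ell-1)$, which proves (3).
\end{proof}

Call a finite group $H$ \emph{$n$-rigid} if $X^H$ is $\F_2$-acyclic for every
$\F_2$-acyclic $H$-complex $X$ of dimension at most $n$.

\begin{lemma}\label{helly}
Let $n\ge1$.
\begin{enumerate}
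\item Every $2$-group is $n$-rigid, and an extension of $n$-rigid groups is
$n$-rigid.
\item Suppose that $H=\langle H_0,\dots,H_{n+1}\rangle$, and that each proper
subfamily of the $H_i$ generates an $n$-rigid group. Then $H$ is $n$-rigid.
\item The group $\SL_{n+2}(2)$ is $n$-rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Smith theory and the equality $X^H=(X^N)^{H/N}$ for
$N\trianglelefteq H$.

For (2), put $U=\bigcup_iX^{H_i}$. Every intersection of at most $n+1$ of these
$n+2$ subcomplexes is $\F_2$-acyclic. Repeated use of the Mayer--Vietoris
sequence gives
$$\tH_i(X^H;\F_2)\cong\tH_{i+n+1}(U;\F_2)\cong H_{i+n+2}(X,U;\F_2),$$
and the last group vanishes for $i\ge-1$.

For (3), apply (2) to the transvections $1+E_{i,i+1}$, with indices modulo
$n+2$. Their iterated commutators give all elementary matrices. Any proper
subfamily is unitriangular after a cyclic reordering of the basis.
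\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{isotropy}]
We begin with the lower bound. Let $X$ be a contractible $n$-dimensional
$G$-complex with isotropy groups of prime power order, and let $P$ be a
$p$-subgroup. By Smith theory the fixed point set of each $p$-subgroup is
$\F_p$-acyclic. With $U$ as in Lemma~\ref{compare}(1) we obtain
$$\tH_{i-1}(\cS_p(W_P);\F_p)\cong\tH_{i-1}(U;\F_p)\cong H_i(X^P,U;\F_p),$$
which is zero for $i>n$. Thus $\delta(G)\le n$.

For the upper bounds, put $k=n=\max(4,\delta(G))$ in case (1), and $k=2$, $n=3$
in case (2). In both cases $h_p(W_P)\le k$ for every non-trivial $p$-subgroup
$P$.

\smallskip
\emph{The singular set at one prime:}
Fix a prime $p$ dividing $|G|$. We construct a $G$-complex $X_p$ of dimension at
most $k$, whose isotropy groups are non-trivial $p$-groups, such that
\begin{enumerate}
\item[(a)] $X_p^P$ is $\F_p$-acyclic for every non-trivial $p$-subgroup $P$;
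\item[(b)] $H_i(X_p;\Z[1/p])=0$ for $i\ge3$.
\end{enumerate}
Start from the empty complex, and treat the conjugacy classes of non-trivial
$p$-subgroups in order of decreasing size. Let $Y$ be the complex constructed
when we reach $P$, and put $A=Y^P$. No isotropy group of $Y$ is conjugate to
$P$. So $A$ is the union of the $Y^Q$ for $p$-subgroups $Q>P$, and these are
already $\F_p$-acyclic. By Lemma~\ref{compare}(1), $\tH_i(A;\F_p)=0$ for
$i\ge k$. Thus Lemma~\ref{stratum} applies to the $W_P$-complex $A$, and gives a
complex $B$. Replace $Y$ by the pushout
$$Y'=Y\cup_{G\times_{N_G(P)}A}\bigl(G\times_{N_G(P)}B\bigr).$$
The new cells have type $G/P$. Hence $(Y')^P=B$, and the fixed point sets
treated earlier are unchanged. Moreover $H_*(Y',Y;\Z[1/p])$ is a direct sum of
copies of $H_*(B,A;\Z[1/p])$, so it vanishes in degrees $\ge3$. At the end of
the process (a) and (b) hold.

\smallskip
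\emph{Assembling the primes:}
Attach free $G$-cells of dimension at most $2$ to $\coprod_pX_p$ to obtain a
simply connected complex $A$. We apply Lemma~\ref{attach} to the map from $A$ to
a point. Hypothesis (2) of that lemma follows from (a) and
Lemma~\ref{compare}(2). Hypothesis (1) asks that $H_i(A;\Z)$ be zero for
$i\ge n$ and free abelian for $i=n-1$. In case (2) this is clear, since
$\dim A\le2$.

In case (1), let $i\ge n-1$. Then $i\ge3$, so
$H_i(A;\Z)=\bigoplus_pH_i(X_p;\Z)$, and $H_i(X_p;\Z)$ is $p$-power torsion by
(b). Its elements of order dividing $p$ form a quotient of
$$H_{i+1}(X_p;\F_p)\cong\tH_{i+1}(\cS_p(G);\F_p),$$
where we use Lemma~\ref{compare}(1) with $P=1$. This group is zero, since
$h_p(G)\le n$. Hence $H_i(A;\Z)=0$.

In both cases $A$ can therefore be made contractible by attaching free cells of
dimension at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
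The poset $\cS_\ell(W)$ is homotopy equivalent to its subposet of elementary
abelian subgroups \cite[2.1]{Qu}. So $h_\ell(W)$ is at most the $\ell$-rank of
$W$, and for an $\ell$-subgroup $P\le G$ we have
$$h_\ell(W_P)\le\max\{\,g(Q/P)\mid P\trianglelefteq Q\le G,\
Q\text{ an $\ell$-group}\,\}.\eqno(*)$$
If $O_\ell(W_P)\ne1$, then $\cS_\ell(W_P)$ is contractible \cite[2.4]{Qu}. So
only the \emph{radical} subgroups, those with $O_\ell(W_P)=1$, contribute to
$\delta(G)$.

\smallskip
\emph{The upper bounds:}
For $G=\Alt(m)$, $(*)$ and Lemma~\ref{generators}(1) give $\delta(G)\le m/2$,
and Theorem~\ref{isotropy} applies.

Let $G$ be of Lie type in characteristic $p$, and let $P$ be a radical
$p$-subgroup. The map $Q\mapsto N_Q(P)$ shows that
$\cS_p(G)_{>P}\simeq\cS_p(W_P)$. The same holds for any $p$-subgroup, so the
poset above a non-radical subgroup is contractible. Removing the non-radical
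members of $\cS_p(G)_{>P}$ in order of increasing size thus preserves its
homotopy type \cite{Bo}, \cite[Lemma~2.5]{GS}. By the Borel--Tits theorem
\cite[\S3.1]{GLS}, the radical $p$-subgroups are the unipotent radicals of the
parabolic subgroups, and a chain of non-trivial ones has at most $r$ members.
Hence
$$h_p(G)\le r,\qquad h_p(W_P)\le r-1\ \text{ for }P\ne1 .$$
For $\ell\ne p$, embed $G$ in the adjoint algebraic group. Then $(*)$ and
Lemma~\ref{generators}(3) bound each $h_\ell(W_P)$ by $\rho$ if $\ell$ is odd,
and by $2\rho$ if $\ell=2$. So $\delta(G)\le\rho$ in characteristic $2$, and
$\delta(G)\le2\rho$ in odd characteristic. Theorem~\ref{isotropy} now gives all
the upper bounds, except for the first row when $r=3$.

\smallskip
\emph{The case of rank three:}
Here $G=\SL_4(q)$ or $\Sp_6(q)$ with $q$ even, and it suffices to show that
$\delta'(G)\le2$. The prime $2$ was treated above. Let $P\ne1$ be a radical
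$\ell$-subgroup with $\ell$ odd, and put $N=N_G(P)$. Let $L$ be the centralizer
of $Z(P)$ in the algebraic group $\SL_4$ or $\Sp_6$. The eigenspaces of $Z(P)$
on the natural module show that $L$ is a proper Levi subgroup. So $T=Z(L)^\circ$
is a torus of some rank $z\ge1$, with centralizer $L$.

The group $D=O_\ell(G\cap T)$ is normalized by $N$. Hence $N_{DP}(P)$ is a
normal $\ell$-subgroup of $N$, and so equals $P$. It follows that $D\le P$. Now
let $Q$ be an $\ell$-group with $P\le Q\le N$. Since $Q\cap T\le D\le P$, the
group $Q/P$ is a quotient of $Q/(Q\cap T)$. The latter has the normal subgroup
$(Q\cap L)/(Q\cap T)$, which lies in the semisimple group $L/T$ of rank $3-z$.
The quotient by this subgroup embeds in $\operatorname{Aut}(T)=\GL_z(\Z)$. By
Lemma~\ref{generators},
$$g(Q/P)\le3-z+\lfloor z/2\rfloor\le2 .$$
So $\delta'(G)\le2$ by $(*)$.

\smallskip
\emph{The lower bound for groups of Lie type:}
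We include a proof of Segev's bound, since our complexes are infinite. Let $X$
be a finite-dimensional contractible $G$-complex with $X^G=\emptyset$. Regard an
apartment $\Sigma$ of the building as the unit sphere in $\R^r$. For a vertex
$v$ of $\Sigma$, let $U_v$ be the unipotent radical of the parabolic subgroup
$G_v$. It is generated by the root groups $U_\alpha$ with $\alpha(v)>0$. For a
non-empty set $\tau$ of vertices put $X_\tau=\bigcap_{v\in\tau}X^{U_v}$.

Suppose that $0$ is a convex combination of $\tau$ in which $w$ has positive
coefficient. A root which is negative on $w$ is then positive on some
$v\in\tau$. So $\langle U_v\mid v\in\tau\rangle$ contains
$\langle U_w,U_{-w}\rangle$. This last group is normalized by the Levi factor
$G_w\cap G_{-w}$, hence by $\langle G_w,G_{-w}\rangle=G$, and so it is $G$. Thus
$X_\tau=\emptyset$.

The simplicial complex $\mathcal N=\{\tau\mid X_\tau\ne\emptyset\}$ therefore
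maps linearly to $\R^r\setminus\{0\}$. If $\sigma$ is a simplex of $\Sigma$, the
$U_v$ with $v\in\sigma$ generate a $p$-group, so $X_\sigma$ is $\F_p$-acyclic.
Consequently the composite
$$\bigcup_{\sigma\in\Sigma}\sigma\times X_\sigma\ \subseteq\
\bigcup_{\tau\in\mathcal N}\tau\times X_\tau\ \longrightarrow\ \mathcal N\
\longrightarrow\ \R^r\setminus\{0\}$$
is a mod $p$ homology isomorphism. The second space projects onto
$U=\bigcup_vX^{U_v}$ with simplices as fibres, so it has the homology of $U$.
Hence $H_r(X,U;\F_p)\cong\tH_{r-1}(U;\F_p)\ne0$, and $\dim X\ge r$.

\smallskip
\emph{The lower bound for alternating groups:}
Finite groups fix points on trees, so $d(G)\ge2$ always. It is therefore enough
to prove that $\Alt(m)$ is $n$-rigid when $n\ge2$ and $m\ge2^{2n+3}$.

The simple group $\Gamma=\SL_{n+2}(2)$ is $n$-rigid, and acts $2$-transitively
on the set $V$ of its $2^{n+2}-1$ non-zero vectors. Put $E=\F_2^{n+1}$ and
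$\Omega=V\times E$, and write points of $\Omega$ as $(v;x_1,\dots,x_{n+1})$. For
$D\subseteq E$, let $\Gamma_D$ be the copy of $\Gamma$ which acts on the
coordinate $v$ of the points of $V\times D$ and fixes all other points. Since
$\Gamma$ is perfect, $[\Gamma_D,\Gamma_{D'}]=\Gamma_{D\cap D'}$. Also
$\Gamma_{D\setminus D'}\le\langle\Gamma_D,\Gamma_{D'}\rangle$ when
$D'\subseteq D$. So any family of groups $\Gamma_D$ generates the direct product
of the $\Gamma_A$, where $A$ runs over the atoms of the ring of sets generated
by the $D$.

Choose $Y\subset V$ with $1\le|Y|\le n+1$, and define subgroups
$H_0,\dots,H_{n+1}$ of $\Sym(\Omega)$ as follows.
\begin{itemize}
\item $H_0=\Gamma_{\{x_1=1\}}$.
\item For $1\le i\le n$, $H_i$ is generated by $x_i\mapsto x_i+x_{i+1}$.
\item $H_{n+1}$ consists of the maps $x_{n+1}\mapsto x_{n+1}+f(v)$, where
$f\colon V\to\F_2$ vanishes on $Y$.
\end{itemize}
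All these permutations fix $Y\times\{0\}$ pointwise, and they are even because
$n\ge2$. Put $\Omega'=\Omega\setminus(Y\times\{0\})$.

We first show that each proper subfamily of the $H_i$ generates an $n$-rigid
group $K$. If $H_0$ is omitted, $K$ acts on each $\{v\}\times E$ by affine
unitriangular maps, and is a $2$-group. Otherwise let $s\ge1$ be the least
omitted index. Then $K$ acts on the set of truncated points $(v;x_1,\dots,x_s)$.
Its generators carry fibres of the truncation to fibres by affine unitriangular
maps, so the kernel of this action is a $2$-group. The image is generated by
$H_0,\dots,H_{s-1}$. In the image, the normal closure of $H_0$ is a direct power
of $\Gamma$ by the observation above, and the quotient by it is a $2$-group. So
$K$ is $n$-rigid by Lemma~\ref{helly}.

Next we show that $H=\langle H_0,\dots,H_{n+1}\rangle$ is $\Alt(\Omega')$. The
groups $H_1,\dots,H_n$ generate the unitriangular group of $E$. Conjugating
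$H_0$ by it gives $\Gamma_{\{\lambda=1\}}$ for every linear form $\lambda$ which
involves $x_1$. These forms span the dual of $E$, so $H$ contains
$\Gamma_{\{u\}}$ for every $u\ne0$. Conjugating $H_{n+1}$ and taking products,
we see that $H$ also contains every translation of the single set
$\{v\}\times E$, for each $v\notin Y$.

Take $u\ne0$, $u'\ne u$ and $v\notin Y$. The translation of $\{v\}\times E$ by
$u+u'$, and an element of $\Gamma_{\{u\}}$ which moves $(v,u)$, have supports
meeting in exactly one point. Their commutator is a $3$-cycle on $(v,u')$ and
two points of $V\times\{u\}$. By $2$-transitivity, its conjugates under
$\Gamma_{\{u\}}$ generate the alternating group on
$(V\times\{u\})\cup\{(v,u')\}$. These sets cover $\Omega'$, and any two of them
are joined by a chain of overlapping ones. Hence $H=\Alt(\Omega')$.

By Lemma~\ref{helly}(2), $\Alt(m)$ is $n$-rigid for the $n+1$ consecutive values
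$m=|\Omega|-n-1,\dots,|\Omega|-1$. We treat larger $m$ by induction. Split the
$m$ points into a set $C$ and $n+2$ further points $y_0,\dots,y_{n+1}$. The
groups $\Alt(C\cup\{y_i\})$ generate $\Alt(m)$, and a non-empty proper subfamily
generates one of $\Alt(m-n-1),\dots,\Alt(m-1)$. So $\Alt(m)$ is $n$-rigid. Since
$|\Omega|<2^{2n+3}$, the proof is complete.
\end{proof}

\begin{rem}\label{history}
Lemma~\ref{compare} goes back to Brown and Quillen \cite{Qu}, and
Lemma~\ref{attach} is the method of Wall \cite{Wa}. Building an action by making
the fixed point sets of $p$-subgroups acyclic mod $p$, and then killing a
projective module, is the technique of Oliver \cite{Ol}. The closest
predecessors of Theorem~\ref{isotropy} are the study of minimal dimensions of
universal $G$-spaces in \cite[\S1]{OS}, where fixed point sets are integrally
acyclic, and \cite{LN}, where $e(G)$ is shown to be finite and is bounded below
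for groups of Lie type by means of the building. It is noted in \cite{LN} that
the finiteness hypothesis in Segev's bound is not needed.

The Helly argument of Lemma~\ref{helly} is that of \cite[\S3]{ABJ}. Generating
alternating groups by a cycle of coordinate changes, each controlled by the next
coordinate, is an idea of Caprace and Kassabov \cite{CK}.
\end{rem}

\begin{rem}\label{open}
According to the recent preprint \cite{SC}, every finite group fixes a point on
every contractible $2$-complex. We have not used this. It implies that the first
row of the table gives the exact value $\max(3,r)$ in all ranks, and that $e(G)$
is $3$ or $4$ when $\delta(G)\le3$. The only case of $e(G)$ then left undecided
is $\delta(G)=\delta'(G)=3$.

We do not know whether Segev's bound is attained in large rank in odd
characteristic, nor whether $d(\Alt(m))$ grows logarithmically or faster. Our
complexes are in general infinite, and we do not determine the least dimensions
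among finite complexes.
\end{rem}

\end{document}
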